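\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\OSl}{\mathsf{OS}^{\lim}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\qvdash}{\mathrel{{?}{\vdash}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\title{Gowers' $c_0$ theorem has the strength\\ of Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
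\maketitle

\begin{abstract}
We prove that every computable instance of Gowers' theorem on Lipschitz functions on $c_0$ has an arithmetic solution. Over $\RCA_0$, the theorem is equivalent to $\ACA_0'$, hence to Ramsey's theorem for all arities. The proof uses neither ultrafilters nor Hindman's theorem. We also show that the limit form of the theorem is equivalent to $\ACA_0^+$, although one application of it cannot code $\emptyset^{(\omega)}$.
\end{abstract}

\section{Introduction}

In 1992, Gowers~\cite{Gow} showed that every Lipschitz function on the unit sphere of $c_0$ is almost constant on the sphere of some infinite-dimensional subspace. To state this in countable terms, let $S$ be the set of finitely supported rational sequences of supremum norm~$1$. A \emph{block sequence} is a sequence $X=(x_n)_{n\in\NN}$ of non-zero vectors with $\max\supp x_n<\min\supp x_{n+1}$. For such a sequence in $S$, let $S(X)$ be the set of its rational linear combinations of norm~$1$, and let
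\[
\osc(F,X)=\sup\{|F(x)-F(y)| : x,y\in S(X)\}.
\]

\begin{theorem}[Gowers]\label{thm:os}
For every $1$-Lipschitz function $F:S\to\RR$ and every $\varepsilon>0$, there is a block sequence $X$ in $S$ with $\osc(F,X)\le\varepsilon$.
\end{theorem}

We call this statement $\OS$, for oscillation stability. Its known proofs go through idempotent ultrafilters or through Gowers' exact partition theorem for $\FIN_k$, whose case $k=1$ is Hindman's theorem~\cite{Gow,Kan,Tod}. Ojeda-Aristizabal~\cite{Oje} and Tyros~\cite{Tyr} gave constructive proofs of the finite versions, and a combinatorial proof of the infinite $\FIN_k$ theorem has recently appeared~\cite{Comb}.

Any argument that passes through $\FIN_k$ inherits the cost of Hindman's theorem. The best published bounds on that cost, in reverse mathematics, are the following~\cite{BHS}.

\begin{theorem}[Blass, Hirst and Simpson]
Hindman's theorem is provable in $\ACA_0^+$, and it implies $\ACA_0$ over $\RCA_0$.
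\end{theorem}

Here $\ACA_0$ asserts that every set has a Turing jump, and $\ACA_0^+$ that every set has an $\omega$-jump. The upper bound does not provide arithmetic solutions. In 2026, Liu and Patey~\cite{LP} showed that solutions can at least avoid any non-arithmetic cone.

\begin{theorem}[Liu and Patey]\label{thm:lp}
If $C$ is not arithmetic, then every arithmetic instance of Hindman's theorem has a solution which does not compute~$C$.
\end{theorem}

To our knowledge, the strength of Gowers' theorem had not been determined, and it was not known whether its computable instances have arithmetic solutions. In this article, we settle both questions. The answer is the system $\ACA_0'$, which adds to $\RCA_0$ the statement that for every $n$ and $Z$, the sequence $\langle Z,Z',\dots,Z^{(n)}\rangle$ exists. This system lies strictly between $\ACA_0$ and $\ACA_0^+$, and is equivalent over $\RCA_0$ to Ramsey's theorem for all arities (Jockusch~\cite{Joc} and McAloon~\cite{McA}; see also~\cite{Hir}).

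\begin{maintheorem}\label{main:os}
Every arithmetic instance of $\OS$ has an arithmetic solution. Over $\RCA_0$, the statement $\OS$ is equivalent to $\ACA_0'$.
\end{maintheorem}

In particular, Gowers' theorem is not provable in $\ACA_0$ and does not imply $\ACA_0^+$, however many times it is applied.

The proof of the upper bound has some resemblance to the forcing of Liu and Patey, which is based on the matches of Towsner~\cite{Tow}. Their conditions carry a finite family of stems. No single stem is known to be good, but each element of the reservoir is matched by one of them. The stems are extended one at a time, and a path through the resulting tree is selected at the end. Keeping the family matched requires shrinking the reservoir again and again, which costs jumps.

Our observation is that in $c_0$, no path has to be selected. A finite family of candidate extensions can be written side by side in one block without increasing the norm. A small error then lets each vector of the span use the candidate it needs and make the others harmless. There is no reservoir to shrink, so the whole construction is computable from a single arithmetic forcing relation. The error is essential, and the argument gives no bound for Hindman's theorem or for the exact $\FIN_k$ theorem.

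\subsection{The combinatorial form and the limit form}

Let $\FIN_{\pm k}$ be the set of finitely supported integer sequences of supremum norm exactly~$k$. The \emph{tetris map} $T(v)=v-\sgn(v)$ acts on sequences coordinatewise. The \emph{span} $\langle B\rangle$ of a block sequence $B=(b_n)$ in $\FIN_{\pm k}$ consists of the finite sums $\sum_n \pm T^{m_n}(b_n)$ in which some $m_n$ is~$0$. Gowers derived Theorem~\ref{thm:os} from the following statement, which we call $\GT_k$.

\begin{theorem}[Gowers]
For every $\ell\ge1$ and every $f:\FIN_{\pm k}\to\ell$, there are a block sequence $B$ in $\FIN_{\pm k}$ and a color $i<\ell$ such that every $x\in\langle B\rangle$ is within distance~$1$ of some $y\in\FIN_{\pm k}$ with $f(y)=i$.
\end{theorem}

We call such a $B$ a \emph{solution} to $f$. The number of jumps needed to compute a solution grows linearly with~$k$.

\begin{maintheorem}\label{main:gt}
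Let $k\geq 1$.
\begin{itemize}
\item[(1)] Every finite coloring $f$ of $\FIN_{\pm k}$ has an $f^{(4k)}$-computable solution.
\item[(2)] If $p\ge2$ and $k\ge 3p-1$, there is a computable finite coloring of $\FIN_{\pm k}$ whose solutions all compute $\emptyset^{(2p-3)}$.
\item[(3)] Over $\RCA_0$, the statement $\GT_k$ is equivalent to $\ACA_0$ for each standard $k\ge5$, and $\forall k\,\GT_k$ is equivalent to $\ACA_0'$.
\end{itemize}
\end{maintheorem}

Diagonalizing Theorem~\ref{thm:os} gives its \emph{limit form} $\OSl$: for every $1$-Lipschitz $F:S\to\RR$, there is a block sequence $X$ in $S$ whose tails $X_{\ge m}$ satisfy $\lim_m\osc(F,X_{\ge m})=0$. Liu and Patey point out that Theorem~\ref{thm:lp} is compatible with an equivalence with $\ACA_0^+$. For the limit form, we prove both properties.

\begin{theorem}\label{thm:lim}
Over $\RCA_0$, the statement $\OSl$ is equivalent to $\ACA_0^+$. However, if $C$ is not arithmetic, then every arithmetic instance of $\OSl$ has a solution which does not compute~$C$.
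\end{theorem}

\subsection{Notation}

All norms are supremum norms. In Section~\ref{sec:upper}, $[-s,s]$ denotes an interval of integers. Once $k$ is fixed, a \emph{word} is a finite, possibly empty, sequence of elements of $[-k,k]$. We write $uv$ for concatenation and $0^d$ for the word made of $d$ zeros. A word determines a vector by padding with zeros. The word $\clip_j(w)$ is obtained by replacing each entry of $w$ with the nearest element of $[-j,j]$. Thus $\|w-\clip_j(w)\|\le1$ whenever $\|w\|\le j+1$.

A function $F:S\to\RR$ is coded as a sequence of reals indexed by $S$. See Simpson~\cite{Sim} for background on reverse mathematics.

\section{Building arithmetic solutions}\label{sec:upper}

This section contains the upper bounds. Fix $k,\ell\ge1$ and $f:\FIN_{\pm k}\to\ell$. Extend $f$ to all words by giving color~$0$ to those of norm less than~$k$. Appending zeros to a word does not change its color.

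We define a forcing relation in Section~\ref{sec:forcing}, use it to build matches in Section~\ref{sec:matches}, and assemble the matches into a solution in Section~\ref{sec:blocks}. The only property of the tetris map that we need is the following.

\begin{definition}
A map $\pi:[-k,k]\to[-k,k]$ is \emph{graded} if there are numbers $\pi^*(0),\dots,\pi^*(k)$ such that
\begin{itemize}
\item[(1)] $\pi$ maps $[-s,s]$ onto $[-\pi^*(s),\pi^*(s)]$ for every $s\le k$;
\item[(2)] $\pi^*(0)=0$, and $\pi^*(s+1)\le\pi^*(s)+1$ for every $s<k$.
\end{itemize}
The \emph{graded span} of a block sequence $(b_n)$ consists of the sums $\sum_{n\le N}\pi_n(b_n)$, where each $\pi_n$ is graded and some $\pi_n$ satisfies $\pi_n^*(k)=k$.
\end{definition}

Note that $\pi^*$ is non-decreasing. The maps $\pm T^m$ are graded, with $\pi^*(s)=\max(0,s-m)$, and $T^k$ is the zero map. So the graded span contains the span. Graded maps also include the odd extensions of the generalized tetris operations of~\cite{Lup}, and they need not be monotone or odd.

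\subsection{Forcing relation}\label{sec:forcing}

We think of a vector as being written from left to right in stages $t=0,\dots,2k$, during which the permitted norm rises from $0$ to $k$ and falls back to~$0$. Put
\[
h_t=\min(t,2k-t)\quad(t\le 2k),\qquad h_t^+=\max(h_t,h_{t+1})\quad(t<2k).
\]
At stage $t$, we must accept an arbitrary word of norm at most $h_t$. We then reply with a word of norm at most $h_t^+$ and pass to the next stage.

\begin{definition}\label{def:forcing}
Let $z$ be a word and $i<\ell$. We write $z\Vdash_{2k}i$ if $f(z)=i$. For $t<2k$, we define the forcing question and the forcing relation by downward recursion:
\begin{itemize}
\item[(1)] $z\qvdash_t i$ if $zw\Vdash_{t+1}i$ for some word $w$ with $\|w\|\le h_t^+$;
\item[(2)] $z\Vdash_t i$ if $zu\qvdash_t i$ for every word $u$ with $\|u\|\le h_t$.
\end{itemize}
\end{definition}

\begin{lemma}[Persistence]\label{lem:persist}
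If $z\Vdash_t i$ and $\|u\|\le h_t$, then $zu\Vdash_t i$.
\end{lemma}
\begin{proof}
For $t=2k$, the word $u$ consists of zeros. For $t<2k$, use the fact that the words of norm at most $h_t$ are closed under concatenation.
\end{proof}

The next proof minimizes the set of colors that remain available, as in Towsner's construction of a half-match~\cite{Tow}.

\begin{lemma}[Density]\label{lem:density}
For every $t\le2k$ and every word $z$, there are a word $u$ with $\|u\|\le h_t$ and a color $i$ such that $zu\Vdash_t i$.
\end{lemma}
\begin{proof}
We use downward induction on $t$. For $t=2k$, take $u$ empty and $i=f(z)$.

Let $t<2k$, and put $Q(v)=\{i<\ell: v\qvdash_t i\}$ for every word $v$. Since $h_{t+1}\le h_t^+$, the induction hypothesis shows that $Q(v)$ is non-empty. Since $h_t\le h_t^+$, we have
\begin{equation}\label{eq:mono}
Q(vu)\subseteq Q(v)\quad\text{whenever }\|u\|\le h_t.
\end{equation}
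Among the words $u$ of norm at most $h_t$, choose one for which $Q(zu)$ has least cardinality, and let $i\in Q(zu)$. If $\|u'\|\le h_t$, then $Q(zuu')=Q(zu)$ by \eqref{eq:mono} and minimality. Hence $zu\Vdash_t i$.
\end{proof}

Apply Lemma~\ref{lem:density} to $t=0$ and the empty word. Since $h_0=0$, we obtain $d\in\NN$ and $i<\ell$ such that
\begin{equation}\label{eq:start}
0^d\Vdash_0 i.
\end{equation}
These values of $d$ and $i$ are fixed from now on.

\subsection{Matches}\label{sec:matches}

A segment of a block is used by many vectors of the span. Each of them reaches the segment with its own stem $z$, and reads it through its own map $\pi$. A match is a segment that serves all of them.

\begin{definition}\label{def:match}
Let $1\le s\le k$ and $N\in\NN$. An \emph{$s$-match at $N$} is a word $M$ of norm at most $s$ with the following property. Suppose that $z$ is a word of length $N$, that $\pi$ is graded, and that $t<2k$ satisfies
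\begin{equation}\label{eq:task}
z\Vdash_t i\qquad\text{and}\qquad \pi^*(s)=h_t^+.
\end{equation}
Then there is a word $v$, of the same length as $M$, such that $\|v-\pi(M)\|\le1$ and $zv\Vdash_{t+1}i$.
\end{definition}

\begin{lemma}\label{lem:match}
For every $1\le s\le k$ and $N\in\NN$, there is an $s$-match at $N$.
\end{lemma}
\begin{proof}
Only finitely many triples $(z,\pi,t)$ satisfy \eqref{eq:task} with $z$ of length $N$. Say there are $r$ of them. We treat them one at a time, and define $M=M_0\cdots M_{r-1}$, where each $M_q$ has norm at most $s$.

Suppose $M_0,\dots,M_{q-1}$ are defined, and let $(z,\pi,t)$ be the triple of index $q$. Put
\[
u=\clip_{h_t}\bigl(\pi(M_0\cdots M_{q-1})\bigr).
\]
Since $z\Vdash_t i$, we have $zu\qvdash_t i$. So there is a word $w$ with
\[
\|w\|\le h_t^+=\pi^*(s)\qquad\text{and}\qquad zuw\Vdash_{t+1}i.
\]
Since $\pi$ is graded, we can lift $w$ entry by entry to a word $M_q$ with $\|M_q\|\le s$ and $\pi(M_q)=w$. This completes the construction.

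To check that $M$ serves the triple of index $q$, keep the notation above and put
\[
u'=\clip_{h_{t+1}}\bigl(\pi(M_{q+1}\cdots M_{r-1})\bigr),\qquad v=uwu'.
\]
By Lemma~\ref{lem:persist}, $zv\Vdash_{t+1}i$. Moreover,
\[
\|\pi(M)\|\le h_t^+=\min(h_t,h_{t+1})+1,
\]
so neither clipping moves an entry by more than~$1$. They act on disjoint parts of $\pi(M)$, and therefore $\|v-\pi(M)\|\le1$.
\end{proof}

\subsection{Assembling the blocks}\label{sec:blocks}

Our blocks rise and fall one unit at a time, a shape familiar from the finite versions of the theorem~\cite{Oje,Tyr}. Let $\Lambda$ be the word $(-k,-k+1,\dots,k)$. Using Lemma~\ref{lem:match}, build from left to right an infinite sequence
\[
0^d\,W_0W_1W_2\cdots,\qquad\text{where}\quad W_n=U^n_1\cdots U^n_k\;\Lambda\;D^n_k\cdots D^n_1,
\]
and where each $U_s^n$ and each $D_s^n$ is an $s$-match at the position where it begins. Let $b_n$ be the vector that agrees with this sequence on the positions of $W_n$ and vanishes elsewhere. Then $B=(b_n)$ is a block sequence in $\FIN_{\pm k}$.

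\begin{proposition}\label{prop:solution}
Every $x$ in the graded span of $B$ is within distance~$1$ of some $y\in\FIN_{\pm k}$ with $f(y)=i$.
\end{proposition}
\begin{proof}
As a word, $x=0^d\,\pi_0(W_0)\cdots\pi_N(W_N)$. Divide it into \emph{pieces}, each with a \emph{grade}, as follows. The piece $0^d$ has grade~$0$. The pieces $\pi_n(U_s^n)$ and $\pi_n(D_s^n)$ have grade $\pi_n^*(s)$, and the piece $\pi_n(\Lambda)$ has grade $\pi_n^*(k)$. Empty pieces are kept in the list. The norm of a piece is at most its grade.

For $1\le j\le k$, let $P_{j-1}$ be the first piece of grade at least $j$, and let $P_{2k-j}$ be the last one. They exist because some $\pi_n^*(k)$ equals $k$. Each $\pi_n^*$ starts at $0$ and increases by steps of at most~$1$. Hence $P_{j-1}$ has the form $\pi_n(U_s^n)$, the piece $P_{2k-j}$ has the form $\pi_{n'}(D_{s'}^{n'})$, and both have grade exactly~$j$. In other words, $P_t$ is the image of a match and has grade $h_t^+$.

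It follows that $P_0,\dots,P_{2k-1}$ are distinct pieces which occur in this order, so we can write
\[
x=u_0P_0u_1P_1\cdots P_{2k-1}u_{2k}.
\]

\begin{claim}
$\|u_t\|\le h_t$ for every $t\le2k$, and $\|u_k\|=k$.
\end{claim}
\begin{proof}
If $t<k$, then $u_t$ precedes the first piece of grade at least $t+1$. If $t>k$, then $u_t$ follows the last piece of grade at least $2k-t+1$. Finally, $u_k$ contains $\pi_n(\Lambda)$ for the least $n$ with $\pi_n^*(k)=k$, and this piece has norm~$k$.
\end{proof}

We now replace each $P_t$ by a word $v_t$ of the same length, with $\|v_t-P_t\|\le1$, in such a way that the stems
\[
z_t=u_0v_0u_1\cdots v_{t-1}u_t
\]
satisfy $z_t\Vdash_t i$. The word $z_0=u_0$ consists of at least $d$ zeros, so $z_0\Vdash_0 i$ by \eqref{eq:start} and Lemma~\ref{lem:persist}. Suppose $z_t\Vdash_t i$ with $t<2k$. The length of $z_t$ is the position where $P_t$ begins, and $P_t$ has grade $h_t^+$. So Definition~\ref{def:match} provides $v_t$ with $z_tv_t\Vdash_{t+1}i$. By the Claim and Lemma~\ref{lem:persist}, $z_{t+1}\Vdash_{t+1}i$.

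Let $y=z_{2k}$. Then $\|x-y\|\le1$ and $f(y)=i$. Since $y$ contains $u_k$, it belongs to $\FIN_{\pm k}$.
\end{proof}

\subsection{Arithmetic bounds}

\begin{proposition}\label{prop:bounds}
A solution to $f$ can be computed from $f^{(4k)}$, uniformly in $k$, $\ell$ and $f$. Moreover, $\ACA_0'$ proves $\forall k\,\GT_k$, and $\ACA_0$ proves $\GT_k$ for each standard~$k$.
\end{proposition}
\begin{proof}
The relation $\Vdash_{2k}$ is $f$-computable, and $\Vdash_t$ is uniformly $\Pi^0_2$ relative to $\Vdash_{t+1}$. Hence there are indices $e_t$, primitive recursive in $(k,\ell,t)$, which compute $\Vdash_t$ from $f^{(4k-2t)}$. So the set
\[
R=\{(t,z,i): z\Vdash_t i\}
\]
is uniformly $f^{(4k)}$-computable. The pair $(d,i)$ in \eqref{eq:start} and the words $w$ in Lemma~\ref{lem:match} are found by terminating $R$-computable searches. The finite lists of triples in that lemma are $R$-computable as well. Thus $B\le_T R$, uniformly.

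For the second assertion, work in $\ACA_0$ and assume that $\langle f,f',\dots,f^{(4k)}\rangle$ exists. This holds for standard $k$, and for all $k$ under $\ACA_0'$. Consider the statement that the indices $e_t,\dots,e_{2k}$ define total relations satisfying Definition~\ref{def:forcing}. It is arithmetic in the sequence of jumps, so it follows by downward induction on $t$. Hence $R$ exists. Every induction and minimization in Sections~\ref{sec:forcing}--\ref{sec:blocks} is arithmetic in $R$, so those proofs go through in $\ACA_0$.
\end{proof}

\subsection{From colorings to Lipschitz functions}

The following discretization is due to Gowers~\cite{Gow}. We include it to check that it is effective.

\begin{lemma}[$\RCA_0$]\label{lem:net}
Let $F:S\to\RR$ be $1$-Lipschitz and let $\varepsilon>0$ be rational. One can compute $k$ from $\varepsilon$, and a finite coloring $f$ of $\FIN_{\pm k}$ from $F$ and $\varepsilon$, such that every solution to $f$ uniformly computes a block sequence $X$ in $S$ with $\osc(F,X)\le\varepsilon$.
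\end{lemma}
\begin{proof}
We may assume $\varepsilon\le1$. Let $\delta=\varepsilon/8$, $\rho=1-\delta$ and $k=1+\lceil\delta^{-2}\rceil$, so that $\rho^{k-1}\le\delta$. For $a\in[-k,k]$, put
\[
\iota(a)=\sgn(a)\,\rho^{k-|a|},\qquad \pi_a=\sgn(a)\,T^{k-|a|}.
\]
Then $\iota(\pm k)=\pm1$, and consecutive values of $\iota$ differ by at most $\delta$. Also,
\begin{equation}\label{eq:mult}
|\iota(a)\iota(v)-\iota(\pi_a(v))|\le\delta\qquad(a,v\in[-k,k]).
\end{equation}
Indeed, the two terms are equal if $|a|+|v|>k$. Otherwise the second is $0$, and the first has absolute value at most $\rho^k$.

Fix $x^*\in S$. For $y\in\FIN_{\pm k}$, compute an integer $f(y)$ with
\[
|F(\iota(y))-F(x^*)-f(y)\delta|\le\delta.
\]
Since $|f(y)|\le2/\delta+1$, this is a finite coloring. Let $(b_n)$ be a solution with color $i$, and let $X=(\iota(b_n))_n$.

Take $x=\sum_n\lambda_n\iota(b_n)\in S(X)$, so that $\max_n|\lambda_n|=1$. Choose $a_n$ with $|\lambda_n-\iota(a_n)|\le\delta$, taking $a_n=\pm k$ when $\lambda_n=\pm1$ and $a_n=0$ when $\lambda_n=0$. Then $b=\sum_n\pi_{a_n}(b_n)$ lies in the span, and $\|x-\iota(b)\|\le2\delta$ by \eqref{eq:mult}. Some $y$ of color $i$ is within distance~$1$ of $b$, so $\|x-\iota(y)\|\le3\delta$. Hence $|F(x)-F(x^*)-i\delta|\le4\delta$, and $\osc(F,X)\le8\delta=\varepsilon$.
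\end{proof}

\section{Coding jumps}\label{sec:lower}

We now prove the lower bounds by adapting Jockusch's coding of jumps into Ramsey's theorem~\cite{Joc}. A vector determines a tuple of positions, namely those where it crosses certain heights. A perturbation can move each position within the support of its block. So a solution only tells us that every product of supports contains \emph{some} tuple of the right color. We first show that this is enough.

\subsection{Core combinatorics}

Fix a set $Z$. For a set $A$, let $A'_s$ be the set of $e$ such that $\Phi^A_e(e)$ halts in fewer than $s$ steps. By the usual convention, $A'_s$ depends only on $A$ below $s$. Define uniformly $Z$-computable sets by
\[
Z[\,]=Z,\qquad Z[s_1,\dots,s_j]=\bigl(Z[s_2,\dots,s_j]\bigr)'_{s_1}.
\]

\begin{definition}
Let $j\ge1$. A tuple $(s_0,s_1,\dots)$ of length at least $j+2$ is \emph{$j$-correct} if $Z[s_1,s_3,\dots,s_{j+1}]$ and $Z[s_2,s_3,\dots,s_{j+1}]$ agree below $s_0$.
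\end{definition}

For $j=1$, the two sets are $Z[s_1]$ and $Z[s_2]$. Correctness is $Z$-decidable. Given $n\ge1$ and non-empty finite sets $I_0,I_1,\dots$ with $\max I_m<\min I_{m+1}$, a \emph{box} is a product $I_{m_0}\times\dots\times I_{m_{n+1}}$ with $m_0<\dots<m_{n+1}$.

\begin{lemma}[$\RCA_0$]\label{lem:decode}
Suppose that the following holds for every $1\le j\le n$:
\begin{itemize}
\item[$(*_j)$] if there is a box whose tuples are all $i$-correct for every $1\le i\le j$, then every box contains a $j$-correct tuple.
\end{itemize}
Then $\langle Z,Z',\dots,Z^{(n)}\rangle$ exists, and is uniformly computable from $n$, $Z$ and the sequence $(I_m)$.
\end{lemma}
\begin{proof}
Let $g(e)=\max I_{e+2}$, an increasing function. Define
\[
Y_0=Z,\qquad Y_j=\{e: e\in (Y_{j-1})'_{g(e)}\}.
\]
To compute $Y_j$ below $s$, it suffices to know $Y_{j-1}$ below $g(s)$. So the sequence $(Y_j)$ is primitive recursive in $Z$ and $g$, and it exists in $\RCA_0$.

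We show by induction on $j\le n$ that $Y_i=Y_{i-1}'$ for all $1\le i\le j$. One inclusion holds by definition and the other is $\Pi^0_1$, so this induction is available. Let $1\le j\le n$, and assume $Y_i=Y_{i-1}'$ for $1\le i<j$.

\begin{claim}
If $i<j$ and $s_{q+1}\ge g(s_q)$ for all $q<i$, then $Z[s_1,\dots,s_i]$ and $Y_i$ agree below $s_0$.
\end{claim}
\begin{proof}
We use $\Pi^0_1$ induction on $i$, the case $i=0$ being trivial. For $i>0$, the sets $Z[s_2,\dots,s_i]$ and $Y_{i-1}$ agree below $s_1$, so $Z[s_1,\dots,s_i]=(Y_{i-1})'_{s_1}$. This set is contained in $Y_{i-1}'=Y_i$. It contains every $e<s_0$ in $Y_i$, because $g(e)\le s_1$.
\end{proof}

Call a box \emph{sparse} if $\min I_{m_{q+1}}\ge g(\max I_{m_q})$ for all $2\le q\le n$. Any $m_0<m_1<m_2$ can be extended to the indices of a sparse box. Let $\bar s$ lie in a sparse box, and let $1\le i\le j$. By the Claim, $Z[s_3,\dots,s_{i+1}]$ and $Y_{i-1}$ agree below $s_2$. Therefore
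\begin{equation}\label{eq:correct}
\bar s\text{ is $i$-correct}\iff (Y_{i-1})'_{s_1}\text{ and }(Y_{i-1})'_{s_2}\text{ agree below }s_0.
\end{equation}

By $\Sigma^0_1$ induction, the halting times of the convergent computations $\Phi_e^{Y_i}(e)$ with $e<\max I_0$ and $i<j$ are bounded. Take a sparse box with $m_0=0$ and with $\min I_{m_1}$ above this bound. By \eqref{eq:correct}, its tuples are $i$-correct for all $1\le i\le j$. So by $(*_j)$, every box contains a $j$-correct tuple.

Now suppose $e\in(Y_{j-1})'_s$. Take a sparse box with $m_0=e+1$, $m_1=e+2$ and $\min I_{m_2}\ge s$, and a $j$-correct tuple $\bar s$ in it. Then $e<s_0$ and $e\in(Y_{j-1})'_{s_2}$. By \eqref{eq:correct}, $e\in(Y_{j-1})'_{s_1}$. Since $s_1\le g(e)$, we get $e\in Y_j$. Thus $Y_j=Y'_{j-1}$.
\end{proof}

\subsection{Coding with colorings}

\begin{proposition}[$\RCA_0$]\label{prop:code-gt}
Let $p\ge2$, $k\ge3p-1$ and $n=2p-3$. There is a $Z$-computable coloring $f:\FIN_{\pm k}\to n+1$ such that for every solution $B$, the sequence $\langle Z,\dots,Z^{(n)}\rangle$ exists and is computable from $Z\oplus B$.
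\end{proposition}
\begin{proof}
To each $y\in\FIN_{\pm k}$, attach a tuple $\bar s(y)=(s_0,\dots,s_{2p-2})$ of length $n+2$. For $1\le q<p$, let $s_{q-1}$ be the first position where $|y|\ge3q-1$, and let $s_{2p-1-q}$ be the last one. Let $s_{p-1}$ be the first position where $|y|=k$. Define $f(y)$ to be the least $j\in\{1,\dots,n\}$ such that $\bar s(y)$ is not $j$-correct, and $0$ if there is none.

Let $B=(b_m)$ be a solution with color $c$, and put $I_m=\supp b_m$. Given a box with indices $m_0<\dots<m_{n+1}$, consider
\[
x=\sum_{q\le n+1}T^{k-a_q}(b_{m_q})\in\langle B\rangle,
\]
where $(a_0,\dots,a_{n+1})=(3,6,\dots,3p-3,\,k,\,3p-3,\dots,6,3)$. The summand of index $q$ has norm $a_q$. Take $y\in\FIN_{\pm k}$ with $\|x-y\|\le1$ and $f(y)=c$.

We check that $\bar s(y)$ lies in the box. Outside the sets $I_{m_q}$, we have $|y|\le1$. Let $1\le q<p$. Before $I_{m_{q-1}}$ we have $|y|\le3q-2$, while $|y|\ge3q-1$ somewhere on $I_{m_{q-1}}$. So $s_{q-1}\in I_{m_{q-1}}$, and symmetrically $s_{2p-1-q}\in I_{m_{2p-1-q}}$. Outside $I_{m_{p-1}}$ we have $|y|\le3p-2<k$, so $s_{p-1}\in I_{m_{p-1}}$.

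Thus every box contains a tuple $\bar s(y)$ with $f(y)=c$. If the hypothesis of $(*_j)$ holds, then $c=0$ or $c>j$, and in both cases all these tuples are $j$-correct. So Lemma~\ref{lem:decode} applies.
\end{proof}

\subsection{Coding with a Lipschitz function}

A single function can code all the finite jumps, each at its own scale.

\begin{proposition}[$\RCA_0$]\label{prop:code-os}
There is a $Z$-computable $1$-Lipschitz function $F:S\to\RR$ with the following property. If $n\ge1$ and $X$ is a block sequence in $S$ with $\osc(F,X)\le2^{-3n-5}$, then $\langle Z,\dots,Z^{(n)}\rangle$ exists and is uniformly computable from $n$ and $Z\oplus X$.
\end{proposition}
\begin{proof}
Let $\theta_q=1-2^{-q-1}$. For $x\in S$ and $s\in\NN$, put
\[
d_q(x,s)=\max\Bigl(0,\ \theta_q-|x(s)|,\ \max_{r<s}|x(r)|-\theta_q\Bigr),
\]
where an empty maximum is $0$. This function is $1$-Lipschitz in $x$, and it vanishes when $s$ is the first position where $|x|\ge\theta_q$. For $j\ge1$, put
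\[
F_j(x)=\min\Bigl(\{2^{-j-4}\}\cup\Bigl\{\max_{q\le j+1}d_q(x,s_q):(s_0,\dots,s_{j+1})\text{ is $j$-correct}\Bigr\}\Bigr).
\]
Since $d_q(x,s)\ge1/2$ for $s\notin\supp x$, only the finitely many tuples from $\supp x$ matter. So the $F_j$ are uniformly $Z$-computable. Each is $1$-Lipschitz, being the minimum of a fixed family of $1$-Lipschitz functions. Let
\[
F=\sum_{j\ge1}4^{-j}F_j,\qquad c_j=2^{-3j-4}.
\]
Then $F$ is $Z$-computable and $1$-Lipschitz. We have $0\le4^{-j}F_j\le c_j$ and $\sum_{i>j}c_i=c_j/7$.

Suppose $X=(x_m)$ satisfies $\osc(F,X)\le c_n/2$, and put $I_m=\supp x_m$. The \emph{test vector} of a box is $x=\sum_{q\le n+1}\lambda_qx_{m_q}\in S(X)$, where $\lambda_q=\theta_q+2^{-q-3}$ for $q\le n$ and $\lambda_{n+1}=1$. For $q\le n+1$, it satisfies
\begin{equation}\label{eq:locate}
d_q(x,s)\ge2^{-q-3}\quad\text{whenever }s\notin I_{m_q}.
\end{equation}
Indeed, if $s$ lies in a later factor of the box, then $\max_{r<s}|x(r)|\ge\lambda_q$. If $s$ lies in an earlier factor or in no factor, then $|x(s)|\le\theta_q-2^{-q-2}$.

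We verify $(*_j)$ for $1\le j\le n$. Suppose a box satisfies its hypothesis, and let $x$ be the test vector of that box. By \eqref{eq:locate}, the first positions where $|x|$ reaches $\theta_0,\dots,\theta_{n+1}$ form a tuple in the box. Hence $F_i(x)=0$ for $1\le i\le j$, and $F(x)\le c_j/7$. The test vector $x'$ of any box therefore satisfies
\[
4^{-j}F_j(x')\le F(x')\le c_j/7+c_n/2<c_j.
\]
So there is a $j$-correct tuple $(s_0,\dots,s_{j+1})$ with $d_q(x',s_q)<2^{-j-4}\le2^{-q-3}$ for all $q\le j+1$. By \eqref{eq:locate}, it extends to a tuple in the box of $x'$. This proves $(*_j)$, and Lemma~\ref{lem:decode} applies.
\end{proof}

\subsection{Proofs of Main Theorems \ref{main:os} and \ref{main:gt}}

Proposition~\ref{prop:bounds} gives Main Theorem~\ref{main:gt}(1). Together with Lemma~\ref{lem:net}, it gives an arithmetic solution to every arithmetic instance of $\OS$. Proposition~\ref{prop:code-gt} with $Z=\emptyset$ gives Main Theorem~\ref{main:gt}(2).

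For standard $k\ge5$, Proposition~\ref{prop:code-gt} with $p=2$ shows that $\GT_k$ implies $\ACA_0$, and the converse is in Proposition~\ref{prop:bounds}. Finally, over $\RCA_0$,
\[
\ACA_0'\ \Longrightarrow\ \forall k\,\GT_k\ \Longrightarrow\ \OS\ \Longrightarrow\ \ACA_0'
\]
by Proposition~\ref{prop:bounds}, Lemma~\ref{lem:net} and Proposition~\ref{prop:code-os}, respectively. \qed

\medskip
These arguments do not determine the exact number of jumps for a given $k$, or whether $\GT_k$ implies $\ACA_0$ for $k=2,3,4$.

\section{The limit form}

It remains to prove Theorem~\ref{thm:lim}. If $X=(x_n)$ is a block sequence in $S$, then $\lambda\mapsto\sum_n\lambda(n)x_n$ is an isometry from $S$ onto $S(X)$ which preserves block sequences. Also, $S(Y)\subseteq S(X)$ for every block sequence $Y$ in $S(X)$. Composing $F$ with this isometry, we obtain the following from Proposition~\ref{prop:bounds} and Lemma~\ref{lem:net}.

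\begin{lemma}[$\ACA_0'$]\label{lem:refine}
Let $F:S\to\RR$ be $1$-Lipschitz, let $X$ be a block sequence in $S$, and let $n\in\NN$. There is a block sequence $Y$ in $S(X)$ with $\osc(F,Y)\le2^{-n}$. It is uniformly computable from $(F\oplus X)^{(r_n)}$, where $n\mapsto r_n$ is a fixed primitive recursive function.
\end{lemma}

\subsection{Equivalence with $\ACA_0^+$}

\begin{proposition}
Over $\RCA_0$, the statement $\OSl$ is equivalent to $\ACA_0^+$.
\end{proposition}
\begin{proof}
Assume $\ACA_0^+$, and let $F$ be given. Let $X^0$ be the unit vector basis, and let $X^{n+1}$ be obtained from $X^n$ and $n$ by Lemma~\ref{lem:refine}. Each $X^n$ is computed from a finite jump of $F$, and both the index and the number of jumps are primitive recursive in~$n$. That these indices define the required sequences follows by arithmetic induction with parameter $F^{(\omega)}$. So the sequence $(X^n)_n$ exists.

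Let $y_n$ be the first term of $X^{n+1}$ whose support lies after those of $y_0,\dots,y_{n-1}$. The tail $(y_m)_{m\ge n}$ is a block sequence in $S(X^{n+1})$, so $F$ has oscillation at most $2^{-n}$ on it. Thus $\OSl$ holds.

Conversely, assume $\OSl$. It implies $\OS$, and hence $\ACA_0$. Given $Z$, let $F$ be the function of Proposition~\ref{prop:code-os}, and let $X$ be a solution to $\OSl$ for $F$. By arithmetic comprehension, there is a function $m$ such that $\osc(F,X_{\ge m(n)})\le2^{-3n-5}$ for every $n$. By the uniformity in Proposition~\ref{prop:code-os}, the family of all the finite sequences $\langle Z,\dots,Z^{(n)}\rangle$ is computable from $Z\oplus X\oplus m$. These sequences extend one another, by arithmetic induction. Their union is $Z^{(\omega)}$.
\end{proof}

\subsection{Avoiding non-arithmetic cones}

The reversal used the rate of convergence $m$, which the solution need not compute. Without the rate, no non-arithmetic set can be recovered. The proof is the diagonalization of~\cite{LP}. A single stem suffices here, since $\OSl$ puts no constraint on initial segments.

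\begin{proposition}
Let $F:S\to\RR$ be arithmetic and $1$-Lipschitz, and let $C$ be a non-arithmetic set. There is a solution $G$ to $\OSl$ for $F$ such that $C$ is not $G$-c.e.
\end{proposition}
\begin{proof}
A \emph{condition} is a pair $(E,X)$, where $E$ is a finite block sequence in $S$, and $X$ is an arithmetic infinite block sequence in $S$ lying after $E$. We extend it by appending finitely many vectors of $S(X)$ to $E$, and replacing $X$ with an arithmetic block sequence in $S(X)$ lying after them. We build a sequence of extensions, and let $G$ be the union of the finite parts.

At step $e$, let $(E,X)$ be the current condition. Let $V$ be the set of $a\in\NN$ for which there is a finite block sequence $E'$ in $S(X)$ such that $\Phi_e(a)$ halts with the finite sequence $EE'$ as oracle. The set $V$ is $X$-c.e., hence arithmetic, so $V\ne C$.

If there is some $a\in V\setminus C$, append a witness $E'$ to $E$, and discard the terms of $X$ which do not lie after it. This ensures that $a\in W_e^G\setminus C$. Otherwise there is some $a\in C\setminus V$. All later terms of $G$ belong to $S(X)$, so $a\notin W_e^G$. In both cases, $W_e^G\ne C$.

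To finish step $e$, move the first term of $X$ to the end of $E$. Then use Lemma~\ref{lem:refine} to replace $X$ with an arithmetic block sequence in $S(X)$ on which $F$ has oscillation at most $2^{-e}$.

The sequence $G$ is infinite, and for each $e$, the oscillation of $F$ on some tail of $G$ is at most $2^{-e}$. Since $C\neq W_e^G$ for every $e$, the set $C$ is not $G$-c.e.
\end{proof}

In particular $C\not\le_T G$, which finishes the proof of Theorem~\ref{thm:lim}.

\end{document}
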